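\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}

\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\cO{{\mathcal O}}
\def\cJ{{\mathcal J}}
\def\cI{{\mathcal I}}
\def\cB{{\mathcal B}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\fm{{\mathfrak m}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title[Boundedness of Calabi-Yau complete intersections]{Boundedness of Calabi-Yau complete intersections without the minimal model program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borisov and Li proved that Calabi-Yau complete intersections of base point free divisors in bpf-big Fano varieties are birationally bounded in each dimension, whatever the codimension. Their proof depends on two deep theorems of Hacon, McKernan and Xu. We give a direct proof that needs only resolution of singularities, the standard vanishing theorems and projective geometry.
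\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Complete intersections in Fano varieties, and especially in toric ones, are the main source of examples of Calabi-Yau varieties. One can increase the dimension of the ambient variety together with the number of equations, so the construction might seem to give an unlimited supply of examples of a fixed dimension. Borisov and Li \cite{BL} showed that it does not.

\medskip
The ambient varieties in their theorem are the \emph{bpf-big Fano} varieties, that is, normal projective varieties $P$ with Gorenstein canonical singularities for which $-K_P$ is base point free and big. The purpose of this paper is to give a simpler proof of that theorem, which reads as follows.

\smallskip
\noindent
{\bf Theorem \ref{main}.}
Fix $n$. Let $k$ be arbitrary, let $P$ be a bpf-big Fano variety of dimension $n+k$, let $-K_P=D_1+\cdots+D_k$ with all $D_i$ base point free, and let $F_i\in|D_i|$ be any members. The $n$-dimensional varieties $X_0$ with Gorenstein canonical singularities and trivial canonical class that occur as connected components of such schemes $F_1\cap\cdots\cap F_k$ form a birationally bounded set.

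\medskip
The proof in \cite{BL} reduces to the case $k\leq n$ by a short computation with intersection numbers. The difficulty then lies in bounding $(-K_P)^{\dim P}$ and in finding a birational linear system of bounded degree. For this, \cite{BL} quotes the volume bound for klt log Calabi-Yau pairs and the effective birationality theorem of \cite{HMX}. These are proved in one long induction together with the ACC for log canonical thresholds, and they rest on the minimal model program \cite{BCHM}. Hacon and Xu \cite{HX} later used the same machinery to strengthen birational boundedness to boundedness. The volume bound also follows from Birkar's theorem \cite{Birkar} and from its recent quantitative refinement \cite{BDY}, both of which depend on the minimal model program as well. We know of no earlier proof that avoids it.

\medskip
We keep the reduction of Borisov and Li, which we reprove, and remove the dependence on \cite{HMX} and \cite{BCHM}. The birational linear system comes from Castelnuovo-Mumford regularity. To bound the volume, we map $P$ to projective space by a fixed multiple of $-K_P$ and intersect it with its osculating spaces at a general point $x$. By B\'ezout's theorem, the degrees of these intersections are bounded in terms of the order of osculation. If an intersection stops growing for a long range of orders before it fills $P$, then it is a fiber of a rational fibration. Because the fibers have bounded degree, Nadel vanishing then produces a nonconstant regular function on $P$, which is absurd. So $P$ lies in an osculating space of bounded order, and its degree is bounded.

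\medskip
Several ideas in this argument are borrowed. Bounding the degree through orders of vanishing at a general point is the classical approach to smooth Fano varieties \cite{KMM}, and Ran and Clemens \cite{RC} applied it to singular ones of Picard number one. The search for a gap in a chain of base loci and the differentiation in $x$ are due to Ein, K\"uchle and Lazarsfeld \cite{EKL}; see also \cite{AI}. The link between such gaps and fibrations goes back to Nakamaye \cite{Nak} and to Hwang and Keum \cite{HK}. Our use of vanishing is a variant of the Koll\'ar-Shokurov connectedness principle. Jiang \cite{Jiang} combined that principle with bounds for singularities on the fibers to estimate volumes of Fano fibrations. Our contribution is to apply these ideas to one fixed linear system, for which the fibration and the bound on its fibers both come from elementary projective geometry.

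\medskip
Section \ref{sec.term} contains the definitions and the textbook results that we use. Section \ref{boundsec} proves the volume bound. Section \ref{secci} compares an arbitrary complete intersection with a general one, and Section \ref{secmain} completes the proof. We end with a few comments in Section \ref{seccomm}.

\section{Terminology and standard facts}\label{sec.term}

We work over $\CC$. Varieties are reduced and irreducible, and resolutions of singularities are projective. Base point free divisors are understood to be Cartier.

\begin{definition}
A set of varieties is \emph{birationally bounded} if each of its members is birational to a fiber of one fixed projective morphism of schemes of finite type.
\end{definition}

\begin{definition}
Let $X$ be a normal projective variety with Gorenstein canonical singularities. As in \cite{BL}, we call $X$ \emph{weak Calabi-Yau} if $K_X\sim 0$, and \emph{bpf-big Fano} if $-K_X$ is base point free and big.
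\end{definition}

If $V$ is a space of sections of a line bundle and $y$ is a smooth point, then $\ord_yV$ denotes the least order of vanishing at $y$ of a member of $V$. Apart from Hironaka's theorem and basic algebraic geometry, we use the following facts.

\smallskip
\noindent
{\bf Bertini} \cite[Lemma 5.17]{KM}. On a normal variety with Gorenstein canonical singularities, a general member of a base point free system is a disjoint union of normal varieties with Gorenstein canonical singularities.

\smallskip
\noindent
{\bf B\'ezout} \cite[Example 12.3.1]{Fulton}. Every irreducible component of the intersection of a linear subspace of $\PP^N$ with $s$ hypersurfaces of degree $q$ has degree at most $q^s$.

\smallskip
\noindent
{\bf Kawamata-Viehweg} \cite[Theorem 2.70]{KM}, in Serre dual form. If $X$ is projective with Gorenstein canonical singularities and $A$ is an ample Cartier divisor, then $H^i(X,K_X+A)=0$ for $i>0$.

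\smallskip
\noindent
{\bf Regularity} \cite[Theorem 1.8.5, Example 1.8.22]{Laz}. Let $L$ be ample and base point free on a projective variety. A coherent sheaf $\mathcal F$ is $0$-regular if $H^i(\mathcal F(-iL))=0$ for all $i>0$. In that case $\mathcal F$ is globally generated, and $H^0(\mathcal F)\otimes H^0(jL)\to H^0(\mathcal F(jL))$ is onto for $j\geq0$. If $\mathcal F$ is moreover a line bundle, then $\mathcal F(L)$ is very ample.

\smallskip
\noindent
{\bf Multiplier ideals} \cite[9.2.26, 9.3.2, 9.4.15, 9.5.13]{Laz}. Let $L$ be a nef and big divisor on a smooth projective $m$-fold $Y$, let $\mu>q>0$ be integers, and let $0\neq V\subseteq H^0(Y,qL)$. The multiplier ideal $\cJ=\cJ(\frac1\mu\cdot|V|)$ has these properties.
\begin{itemize}
\item[(J1)] If $\ord_yV<\mu$, then $\cJ_y=\cO_{Y,y}$.
\item[(J2)] If $\ord_yV\geq(m+1)\mu$, then $\cJ_y\subseteq\fm_y^2$.
\item[(J3)] $H^1(Y,\cO_Y(K_Y+L)\otimes\cJ)=0$ (Nadel vanishing).
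\end{itemize}

\section{Bounds on bpf-big Fano varieties}\label{boundsec}

The goal of this section is Theorem \ref{volume}, which bounds the anticanonical volume. We prepare for it with four lemmas. The first one provides projective models for both Fano and Calabi-Yau varieties.

\begin{lemma}\label{model}
Let $X$ be a normal projective variety of dimension $m\geq1$ with Gorenstein canonical singularities. Let $L$ be base point free and big, and suppose that $K_X\sim0$ or $K_X\sim-L$. Put $q=m+2$. Then $|qL|$ defines a crepant birational morphism onto a normal variety $\bar X\subset\PP^N$ with Gorenstein canonical singularities. The divisor $L$ descends to a base point free divisor on $\bar X$, and $\bar X$ is an intersection of hypersurfaces of degree $q$.
\end{lemma}

\begin{proof}
The Stein factorization of the map given by $|L|$ yields a birational morphism $\phi:X\to\bar X$ with $\bar X$ normal and $L\sim\phi^*\bar L$, where $\bar L$ is ample and base point free. Pushing forward gives $K_{\bar X}\sim0$ or $K_{\bar X}\sim-\bar L$. Hence $K_X=\phi^*K_{\bar X}$, and $\bar X$ has Gorenstein canonical singularities.

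\smallskip
By Kawamata-Viehweg vanishing, $H^i(\bar X,j\bar L)=0$ for $i,j>0$. So $j\bar L$ is $0$-regular with respect to $\bar L$ for $j\geq m+1$, and $|q\bar L|$ embeds $\bar X$ in $\PP^N$ as a projectively normal variety. Let $\cI$ be its ideal sheaf. Projective normality gives $H^1(\cI(q-1))=0$. For $i\geq2$ the group $H^i(\cI(q-i))$ is a quotient of $H^{i-1}(\cO_{\bar X}(q-i))$, which vanishes because either $q-i>0$ or $i-1>m$. Thus $\cI(q)$ is $0$-regular on $\PP^N$, hence globally generated.
\end{proof}

The second lemma says that fibers of bounded degree can be resolved in a bounded way.

\begin{lemma}\label{resolve}
Given $m$ and $d$, there is an integer $\mu=\mu(m,d)>m+2$ with the following property. Let $G\subseteq Z\times\PP^N$ be an $m$-dimensional projective variety that maps onto a projective variety $Z$, with general fiber irreducible of degree at most $d$. Then $G$ has a resolution $Y$ such that, for general $z\in Z$, the fiber $Y_z$ is a smooth variety on which every nonzero section of the pullback of $\cO_{\PP^N}(1)$ has order less than $\mu$ at every point.
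\end{lemma}

\begin{proof}
We may fix the dimension $r\leq m$ and the degree $e\leq d$ of the general fiber. We may also assume $0<r<N$, as the case $r=0$ is trivial and $N$ can be increased.

\smallskip
Let $T$ be the variety of integral hypersurfaces of degree $e$ in $\PP^{r+1}$. By resolution of singularities, generic smoothness and Noetherian induction, $T$ is a finite union of locally closed subvarieties $T_j$ over which there are smooth projective families $\cY_j\to T_j$ resolving the universal hypersurface fiber by fiber. Choose a relatively very ample divisor $H_j$ on each $\cY_j$. On a fiber of $\cY_j$, a divisor in the class of the pullback of $\cO(1)$ has multiplicity at every point at most its degree $\cO(1)\cdot H_j^{r-1}$. This number depends only on $j$. Take $\mu$ larger than all these numbers and than $m+2$.

\smallskip
Now let $G$ be given. Over a small enough smooth dense open set $Z^\circ\subseteq Z$, a general linear projection to $\PP^{r+1}$ maps $G|_{Z^\circ}$ finitely and birationally onto a family $G'$ of integral hypersurfaces of degree $e$. After shrinking $Z^\circ$, this family is induced by a morphism from $Z^\circ$ to a single $T_j$. Then $Y^\circ=Z^\circ\times_{T_j}\cY_j$ is a resolution of $G'$. As $Y^\circ$ is normal, its map to $G'$ factors through $G|_{Z^\circ}$, and the two pullbacks of $\cO(1)$ agree. Extend $Y^\circ\to G|_{Z^\circ}$ to a resolution of $G$.
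\end{proof}

The third lemma is where the Fano condition matters.

\begin{lemma}\label{nadel}
Let $\pi:Y\to P$ be a resolution of an $m$-dimensional bpf-big Fano variety and put $L=\pi^*(-K_P)$. Let $\mu>q>0$ be integers and let $0\neq V\subseteq H^0(Y,qL)$. Let $f:Y\to Z$ be a morphism, and let $x\in Y$ be a point at which $\pi$ is a local isomorphism and $df\neq0$. Suppose that $z=f(x)$ has an open neighborhood $Z^\circ$ such that $\ord_yV<\mu$ whenever $f(y)\in Z^\circ\setminus\{z\}$. Then $\ord_xV<(m+1)\mu$.
\end{lemma}

\begin{proof}
Since $P$ is canonical, $K_Y+L$ is linearly equivalent to an effective exceptional divisor. So $H^0(Y,K_Y+L)$ is spanned by one section $\omega$, and $\omega(x)\neq0$. After shrinking $Z^\circ$, choose a regular function $t$ on it such that $f^*t$ has order exactly one at $x$.

\smallskip
Let $\Sigma\subset Y$ be the subscheme defined by $\cJ=\cJ(\frac1\mu\cdot|V|)$. By (J1), its open subscheme $\Sigma^\circ=\Sigma\cap f^{-1}(Z^\circ)$ is supported on $f^{-1}(z)$, so it is also closed in $\Sigma$. Hence there is a section of $(K_Y+L)|_\Sigma$ equal to $(f^*t)\,\omega$ on $\Sigma^\circ$ and to zero elsewhere. By (J3) it lifts to $Y$, and the lift must be $\lambda\omega$ for some $\lambda\in\CC$. Therefore $f^*t-\lambda\in\cJ_x$. This function is not in $\fm_x^2$, so (J2) gives the result.
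\end{proof}

We now turn to osculating spaces. Let $P\subseteq\PP^N$ be a nondegenerate projective variety of dimension $m$. For a smooth point $x\in P$ and $a\geq1$, let $V_a(x)$ be the space of linear forms whose restrictions to $P$ have order at least $a$ at $x$. Let $B_a(x)\subseteq P$ be their common zero set. It is the intersection of $P$ with its osculating space of order $a-1$ at $x$.

\smallskip
Fix a dense open set $U$ of smooth points on which every $\dim V_a(x)$ is constant. This is a finite number of conditions, since $V_a(x)=0$ for large $a$. The $V_a(x)$ are the kernels of the jet maps, so they form a vector bundle over $U$, and the sets
$$
\cB_a=\{(x,y)\in U\times P:\ y\in B_a(x)\}
$$
are closed. They increase with $a$ and contain the diagonal of $U$. For $W\subseteq U\times P$ we write $W_x\subseteq P$ for the fiber over $x\in U$.

\begin{lemma}\label{fibration}
Let $b\geq2a$, and let $W$ be a common irreducible component of $\cB_a$ and $\cB_b$ that contains the diagonal. Then there are a dense open set $U'\subseteq U$ and a dominant morphism $g:U'\to Z$ to a projective variety such that, for all $x\in U'$, the set $W_x$ is an irreducible component of both $B_a(x)$ and $B_b(x)$, and $g^{-1}(g(x))=W_x\cap U'$.
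\end{lemma}

\begin{proof}
Let $(x,y)$ be a general point of $W$. Both projections of $W$ are dominant because $W$ contains the diagonal, so each of $x$ and $y$ is a general point of $P$. We first show, by the differentiation argument of \cite{EKL}, that
\begin{equation}\label{diff}
V_b(x)\subseteq V_a(y).
\end{equation}
The second projection of $W$ is a submersion at $(x,y)$. So there is a holomorphic map $\xi$ from a neighborhood of $y$ to $U$ with $\xi(y)=x$ and $(\xi(y'),y')\in W$ for all $y'$. Extend a given $\sigma\in V_b(x)$ to a holomorphic family of linear forms $\sigma_u\in V_b(u)$, where $u$ ranges over a coordinate neighborhood of $x$. As a function of $(u,p)\in U\times P$, the expression $\sigma_u(p)$ vanishes to order at least $b$ along the diagonal. Hence for every multi-index $\alpha$ with $|\alpha|<a$ we have
$$
\partial_u^\alpha\sigma_u\in V_{b-|\alpha|}(u)\subseteq V_a(u).
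$$
Since $W\subseteq\cB_a$, it follows that $u\mapsto\sigma_u(y')$ vanishes to order at least $a$ at $u=\xi(y')$. Taylor's formula at that point, evaluated at $u=x$, gives
$$
\sigma(y')=O(|x-\xi(y')|^a)=O(|y-y'|^a).
$$
This proves \eqref{diff}. Consequently
\begin{equation}\label{incl}
W_y\subseteq B_a(y)\subseteq B_b(x).
\end{equation}

\smallskip
The general fibers $W_x$ and $W_y$ have pure dimension $\dim W-m$. Every irreducible component of $W_y$ passes through $y$. Indeed, the geometric components of the generic fiber of $W\to U$ are Galois conjugate, so all of them contain the rational point given by the diagonal. On the other hand, $y$ is a smooth point of $W_x$, and $(x,y)$ lies on no other component of $\cB_b$. So exactly one irreducible component $R$ of $B_b(x)$ passes through $y$, and $R$ is a component of $W_x$. Now \eqref{incl} gives $W_y\subseteq R$, and so $W_y=R$ by dimension. In particular, the general fiber of $W\to U$ is irreducible, and therefore
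$$
W_x=R=W_y.
$$
As $W_x\subseteq B_a(x)\subseteq B_b(x)$, the set $W_x$ is a component of $B_a(x)$ too.

\smallskip
Choose $U'$ over which $W$ is flat with integral fibers that are components of $B_a(x)$ and $B_b(x)$. Let $g$ send $x$ to the point $[W_x]$ of the Hilbert scheme of $P$, and let $Z$ be the closure of the image. The equality $g(x)=g(y)$ holds at general points of $W\cap(U'\times U')$, hence at all of them. Conversely, $g(x)=g(y)$ implies $y\in W_y=W_x$.
\end{proof}

\begin{theorem}\label{volume}
For each $m\geq1$ there is a number $v(m)$ such that $(-K_P)^m\leq v(m)$ for every $m$-dimensional bpf-big Fano variety $P$.
\end{theorem}

\begin{proof}
Put $q=m+2$ and $d(a)=q^{a^m}$. Define integers depending only on $m$ by
$$
a_0=1,\qquad a_{i+1}=2a_i+(m+1)\,\mu(m,d(a_i)).
$$
We will show that $v(m)=d(a_m)$ works. By Lemma \ref{model}, we may assume that $P$ is embedded in $\PP^N$ by $|-qK_P|$ and is an intersection of hypersurfaces of degree $q$.

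\smallskip
Choose irreducible components $W^i$ of $\cB_{a_i}$ that contain the diagonal and satisfy $W^0\subseteq\cdots\subseteq W^{m+1}$. Their dimensions lie between $m$ and $2m$, so $W^i=W^{i+1}$ for some $i\leq m$. Apply Lemma \ref{fibration} to $W=W^i$, $a=a_i$ and $b=a_{i+1}$ to obtain $g:U'\to Z$.

\smallskip
For $x\in U'$, vanishing to order $a$ at $x$ imposes at most $a^m$ linear conditions. So $B_a(x)=P\cap\Lambda$ for a linear space $\Lambda$ of dimension less than $a^m$. This set is cut out on $\Lambda$ by $a^m$ general hypersurfaces of degree $q$ containing $P$, because each of them lowers the dimension of the part outside $P$. B\'ezout's theorem gives
$$
\deg W_x\leq d(a).
$$
If $Z$ is a point, then $W_x=P$ and $(-K_P)^m\leq\deg P\leq d(a_m)$, as required.

\smallskip
Suppose instead that $\dim Z>0$. Let $G\subseteq Z\times P$ be the closure of the graph of $g$. The complement of the graph in $G$ has dimension less than $m$, so it contains no component of a general fiber of $G\to Z$. Hence the general fiber is one of the $W_x$. Let $Y$ be the resolution of $G$ given by Lemma \ref{resolve}, with $\mu=\mu(m,d(a))$. It comes with a morphism $f:Y\to Z$ and a birational morphism $\pi:Y\to P$. Shrink $U'$ so that $\pi$ is an isomorphism over $U'$, and so that $g(U')$ lies in an open set over which $f$ is smooth and the conclusion of Lemma \ref{resolve} holds.

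\smallskip
Fix $x\in U'$, and put $z=g(x)$ and $V=\pi^*V_b(x)$. We have $V\neq0$, since $W_x\neq P$ is a component of $B_b(x)$. Let $\Omega$ be obtained from $U'$ by removing the other components of $B_b(x)$. It meets $W_x$, and $g$ is smooth, so $Z^\circ=g(\Omega)$ is an open neighborhood of $z$. For $z'\in Z^\circ\setminus\{z\}$, a point of $\Omega$ over $z'$ is not in $W_x$, and so is not in $B_b(x)$. Thus some member of $V$ has nonzero restriction to $Y_{z'}$. Restriction cannot lower the order of vanishing, so $\ord_yV<\mu$ at \emph{every} point $y\in Y_{z'}$. Lemma \ref{nadel} now gives
$$
b\leq\ord_xV<(m+1)\mu,
$$
which contradicts $b=2a+(m+1)\mu$.
\end{proof}

\section{General and special complete intersections}\label{secci}

In this section we move the divisors $F_i$ into general position while keeping track of intersection numbers. The statement below is a version of observations made in \cite[Sections 4 and 5]{BL}.

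\begin{proposition}\label{general}
Let $P$ be a bpf-big Fano variety of dimension $n+k$, with $n\geq 1$, and let $D_1,\ldots,D_k$ be base point free. Suppose that an $n$-dimensional variety $X_0$ is a connected component of $F_1\cap\cdots\cap F_k$ for some $F_i\in|D_i|$. Then for general $F_i'\in|D_i|$ the intersection $F_1'\cap\cdots\cap F_k'$ is nonempty. Each of its connected components $X$ is an $n$-dimensional variety with $(-K_P)^n\cdot X>0$, and is algebraically equivalent in $P$ to $cX_0$ for some integer $c\geq1$.
\end{proposition}

\begin{proof}
Let $S=\prod_i|D_i|$, and let $\cX\subseteq P\times S$ be the universal intersection. Since the $D_i$ are base point free, $\cX$ is a fiber product of projective bundles over $P$. So it is a variety of dimension $\dim S+n$. One fiber of $\cX\to S$ has the $n$-dimensional component $X_0$, so this morphism is surjective. In its Stein factorization $\cX\to S'\to S$, the variety $S'$ is irreducible, and its points correspond to connected components of intersections. Let $s_0\in S'$ correspond to $X_0$. The component $X$ is the fiber over a general point $s\in S'$, and it is an $n$-dimensional variety by Bertini's theorem.

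\smallskip
The morphism given by $|-K_P|$ is quasi-finite on a dense open subset of $P$. The preimage of this subset is dense and open in $\cX$, so it meets the general fiber $X$. Hence $(-K_P)^n\cdot X>0$.

\smallskip
Take a morphism from a smooth irreducible curve $C$ to $S'$ whose image contains $s$ and $s_0$. The family $\cX\to S'$ is flat over a neighborhood of $s$. Pull back this flat family and take its closure in $P\times C$. The result is flat over $C$. One of its fibers is $X$, and another is an $n$-dimensional scheme supported on $X_0$. This proves the last claim.
\end{proof}

\section{The main result}\label{secmain}

It remains to combine Theorem \ref{volume} with Borisov and Li's reduction to at most $n$ equations.

\begin{theorem}\label{main}
Fix $n$. Let $k$ be arbitrary, let $P$ be a bpf-big Fano variety of dimension $n+k$, let $-K_P=D_1+\cdots+D_k$ with all $D_i$ base point free, and let $F_i\in|D_i|$ be any members. The $n$-dimensional varieties $X_0$ with Gorenstein canonical singularities and trivial canonical class that occur as connected components of such schemes $F_1\cap\cdots\cap F_k$ form a birationally bounded set.
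\end{theorem}

\begin{proof}
We may assume $n\geq1$. Take $F_i'$, $X$ and $c$ as in Proposition \ref{general}. Since $(\sum_iD_i)^n\cdot X>0$, some monomial of degree $n$ in the $D_i$ is positive on $X$. Let $I$ be the set of indices that occur in it, so that $1\leq|I|\leq n$. Put
$$
L=\sum_{i\in I}D_i,\qquad m=n+|I|\leq2n.
$$
All $D_i$ are nef, so $L^n\cdot X>0$.

\smallskip
Let $Q$ be the connected component of $\bigcap_{i\notin I}F_i'$ that contains $X$, with $Q=P$ if $I$ contains every index. By Bertini's theorem and adjunction, $Q$ is a normal $m$-dimensional variety with Gorenstein canonical singularities, and $-K_Q\sim L|_Q$ is base point free. Using nefness again, we get
$$
(-K_Q)^m=L^m\cdot Q\ \geq\ L^n\cdot\prod_{i\in I}D_i\cdot Q\ \geq\ L^n\cdot X=c\,(L^n\cdot X_0)>0.
$$
Hence $Q$ is bpf-big Fano, and Theorem \ref{volume} gives $0<L^n\cdot X_0\leq v(m)$.

\smallskip
Thus $L|_{X_0}$ is base point free and big. By Lemma \ref{model}, the weak Calabi-Yau variety $X_0$ is birational to a projective variety of degree at most
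$$
(n+2)^n\max_{1\leq m\leq2n}v(m).
$$
By general projection, it is birational to a hypersurface in $\PP^{n+1}$ with the same bound on its degree. Such hypersurfaces are parametrized by finitely many projective spaces.
\end{proof}

Nef Cartier divisors on a projective toric variety are base point free. So we recover the application that motivated \cite{BL}.

\begin{corollary}
In each dimension, the Calabi-Yau complete intersections given by the Batyrev-Borisov construction are birationally bounded.
\end{corollary}

\section{Comments and questions}\label{seccomm}

The birational map in Lemma \ref{model} is a crepant morphism. The proof therefore shows that each $X_0$ has a crepant contraction onto a normal projective variety of bounded degree. It says nothing about the number of crepant models of that variety, which is the kind of question that \cite{HX} treats with the minimal model program.

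\medskip
The theorems of \cite{HMX} apply to pairs with coefficients in any DCC set, and are far more general than Theorem \ref{volume}. The direct argument is possible here because $-K_P$ is base point free. That assumption gives equations of bounded degree for the image of $P$ before anything is known about the dimension of the ambient projective space.

\medskip
The only constant in the proof that is not explicit is $\mu(m,d)$, which comes from resolving hypersurfaces of bounded dimension and degree. Any explicit value for it would make Theorem \ref{main} effective, although the recursion for the $a_i$ would give a tower of exponentials. Can the method be refined to give a doubly exponential $v(m)$, as is known for toric varieties \cite{LZ}?

\end{document}
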